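\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\act}{\circ_\mu}

\title{Atoms and transitions for $\mu$--involutions via the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borel orbits in the variety of complete quadrics are indexed by $\mu$--involutions.
Chou and Hamaker described the atoms of a $\mu$--involution and proved transition equations for $\mu$--involution Schubert polynomials, relying on the structure theory of atoms and Bruhat covers for ordinary involutions.
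We give short proofs of both theorems that assume none of this theory.
The description of atoms comes from a normal form for one local move.
The transition equations then reduce to applying $\partial_p\partial_{p+1}-\partial_{p+1}\partial_p$ to a product of two linear forms.
No exchange lemma or classification of Bruhat covers is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Schubert polynomials $\fS_w$ of Lascoux and Sch\"utzenberger~\cite{LS} represent the classes of Borel orbit closures in the flag variety.
Monk's rule~\cite{Monk} expands the product of $\fS_w$ with a linear form, and the resulting recurrences are called transition equations.

When the Borel subgroup is replaced by the orthogonal group, the orbits are indexed by involutions~\cite{RS}.
Up to powers of $2$, their closures are represented by involution Schubert polynomials~\cite{WY}.
By work of Brion~\cite{Brion}, each of these is a sum of Schubert polynomials over a set of permutations called \emph{atoms}, which were classified by Can, Joyce and Wyser~\cite{CJW}.
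Hamaker, Marberg and Pawlowski~\cite{HMP3} found transition equations for these polynomials, which were recently used to prove a bumpless pipe dream formula~\cite{MMY}.

The variety of complete quadrics contains both settings.
It has a stratum for each composition $\mu$ of $n$, whose Borel orbits are indexed by \emph{$\mu$--involutions}~\cite{CJ}.
These are the involutions when $\mu=(n)$ and all permutations when $\mu=(1^n)$.
A $\mu$--involution $\pi$ has a set of atoms $\mA_\mu(\pi)$ and a polynomial $\fS^\mu_\pi=\sum_{w\in\mA_\mu(\pi)}\fS_w$.
We give new proofs of the two main theorems of Chou and Hamaker~\cite{CH} about these objects.
The first describes the inverses of the atoms block by block.

\begin{thm}[{\cite[Thm.~1.1]{CH}}; Theorem~\ref{t:atoms} below]
\label{t:main-1}
If the $\mu$--involution $\pi$ has blocks $B_1,\dots,B_r$, then $\mA^{-1}_\mu(\pi)$ consists of the concatenations $Q_1\cdots Q_r$ with $Q_i\in\mA^{-1}(B_i)$ for all $i$.
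\end{thm}

The second is stated using operators $t_{ab}^\mu$ that play the role of transpositions (Definition~\ref{d:label}).
As in~\cite[\S3.4]{CH}, one extra letter is needed.
Let $\mu'=(\mu,1)$, and let $\tau'$ be $\tau$ followed by a block containing only $n+1$.

\begin{thm}[{\cite[Thm.~1.2]{CH}}; Theorem~\ref{t:transition} below]
\label{t:main-2}
Let $\{i,j\}$ be a cycle of the $\mu$--involution $\tau$, where $i=j$ is allowed. Then
\[
2^{-\delta(i,j)}(x_i+x_j)\,\fS^\mu_\tau=\sum_{\sigma\in\Phi(\tau;i,j)}\fS^{\mu'}_\sigma-\sum_{\sigma\in\Psi(\tau;i,j)}\fS^{\mu'}_\sigma ,
\]
where $\delta$ is the Kronecker delta and, with $1\le a<b\le n+1$,
\[
\Phi(\tau;i,j)=\{t^{\mu'}_{ab}(\tau')\neq\tau' : a\in\{i,j\}\},\qquad
\Psi(\tau;i,j)=\{t^{\mu'}_{ab}(\tau')\neq\tau' : b\in\{i,j\}\}.
\]
\end{thm}

The proofs of transition equations in~\cite{HMP3,CH} start from Monk's rule and then solve two problems.
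Terms that are not atoms are cancelled in pairs by an exchange lemma, and the remaining terms are grouped by a case analysis of Bruhat covers.
In~\cite{CH}, both steps rest on the corresponding theorems for involutions~\cite[Thms.~1.3 and~3.23]{HMP3}, with further tables of cases for covers that involve two blocks.
The affine version~\cite{MZ} is built on the same two properties.

We replace both steps by one computation.
Inverse atoms form equivalence classes under a local move.
Consequently, membership in the span of the $\fS^\mu_\sigma$ can be tested with the operators $\partial_p\partial_{p+1}-\partial_{p+1}\partial_p$, and the Leibniz rule shows that the product in Theorem~\ref{t:main-2} passes the test (Lemma~\ref{l:key}).
Each coefficient can then be read from a single atom, where Monk's rule contributes at most one term.
The argument treats all $\mu$ at once, including $\mu=(n)$.
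Its only inputs are textbook facts about permutations and Schubert polynomials, and the monoid action used to define atoms.
That the operators $t^\mu_{ab}$ are single-valued is not needed in the proof, and we deduce it afterwards in Section~\ref{ss:transposition}.

Several ingredients have earlier sources.
For $\mu=(n)$, the description of atoms by local moves is due to Hu and Zhang~\cite{HZ} in terms of reduced words, and to Hamaker, Marberg and Pawlowski~\cite[\S6]{HMP2} in the form used here.
The latter paper also uses extremal atoms and connects the moves with the Chinese monoid~\cite{CEKNH}.
We prove the version we need from the definitions.
Using the Leibniz rule to prove Monk's rule is classical (see~\cite{Macdonald}), and Lemma~\ref{l:unique} is a standard cancellation argument of the kind used for involutions by Hultman~\cite{Hultman}.
The new step is Lemma~\ref{l:key}.

\section{Background}

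Throughout, $[n]=\{1,\dots,n\}$ and $\mu=(\mu_1,\dots,\mu_r)$ is a composition of $n$.
Our notation mostly follows~\cite{CH}.

\subsection{Permutations}

We write permutations in one-line notation and view $S_n$ inside $S_{n+1}$.
Let $e$ be the identity, $t_{ab}$ the transposition of $a$ and $b$, and $s_k=t_{k,k+1}$.
For a sequence $Q$ of distinct integers, $\std(Q)$ is the permutation with the same relative order.
Let $\ell(w)$ be the number of inversions of $w$ and $\mR(w)$ its set of reduced words.

We write $v\lessdot w$ if $w=vt_{ab}$ for some $a<b$ and $\ell(w)=\ell(v)+1$.
Equivalently, $w^{-1}$ comes from $v^{-1}$ by exchanging letters $a<b$ such that $a$ precedes $b$ and no letter between them in position is between them in value.
In this case, every reduced word for $w$ becomes one for $v$ after a suitable letter is deleted~\cite[Ch.~2]{BB}.

Suppose positions $p,p+1,p+2$ of $w^{-1}$ hold the letters $a<b<c$ in some order.
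Sort these three letters, call the result $v^{-1}$, and take $\bfh\in\mR(v)$.
Then $w$ has the reduced word
\begin{equation}
\label{eq:three}
(p,p+1,\bfh),\qquad (p+1,p,\bfh)\qquad\text{or}\qquad(p,p+1,p,\bfh)
\end{equation}
when the order is $cab$, $bca$ or $cba$, respectively.

The \emph{$0$--Hecke monoid} $(S_n,\circ)$ is generated by the $s_k$ subject to the braid relations and $s_k\circ s_k=s_k$.

\subsection{$\mu$--involutions}

Cut the one-line notation of a permutation into consecutive \emph{blocks} of sizes $\mu_1,\dots,\mu_r$.
The permutation $\pi$ is a \emph{$\mu$--involution} if $\std(B)$ is an involution for each block $B$.
Let $\mI_\mu$ be the set of these.
Transporting each $\std(B)$ to the letters of $B$ by the increasing bijection gives an involution $y_\pi$ of $[n]$, whose orbits are the \emph{cycles} of $\pi$.
Thus $\pi$ amounts to a partition of $[n]$ into fixed points and $2$--cycles, each assigned to a block.

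Define $\pi\act s_k$ as follows.
If $k$ and $k+1$ lie in different blocks, exchange them when $k$ comes first, and otherwise do nothing.
If they lie in one block $B$, with $k$ its $m$th smallest letter, replace $\std(B)$ by $s_m\circ\std(B)\circ s_m$.
This defines a right action of $(S_n,\circ)$ on $\mI_\mu$~\cite[Lem.~4.4]{CJ}.

We will use this rule in terms of cycles.
Call $k$ an \emph{ascent} of $\pi$ if $k$ lies in an earlier block than $k+1$, or if both lie in one block and $y_\pi(k)<y_\pi(k+1)$.
Then:
\begin{itemize}
\item if $k$ is not an ascent, $\pi\act s_k=\pi$;
\item if $k$ and $k+1$ are fixed points in one block, $s_k$ \emph{joins} them into a $2$--cycle;
\item at any other ascent, $s_k$ \emph{swaps} the letters $k$ and $k+1$ in the cycles of $\pi$.
\end{itemize}

The set $\mA_\mu(\pi)$ of \emph{atoms} consists of the shortest $w$ with $e\act w=\pi$.
Such $w$ exist, as we will see in Proposition~\ref{p:classes}, and their length is denoted $\ell_\mu(\pi)$.
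Their inverses form the set $\mA^{-1}_\mu(\pi)$ of \emph{inverse atoms}.
Their reduced words form the set $\mR_\mu(\pi)$ of \emph{reduced $\mu$--words}, which are the shortest words taking $e$ to $\pi$.
Each letter of a reduced $\mu$--word acts at an ascent, since otherwise it could be omitted.
For a block $B$ of size $m$, let $\mA^{-1}(B)$ be the set of rearrangements $Q$ of $B$ with $\std(Q)\in\mA^{-1}_{(m)}(\std(B))$.

Call $p$ \emph{internal} if positions $p$ and $p+1$ belong to the same block.

\begin{lem}
\label{l:basic}
The action has the following properties.
\begin{enumerate}
\item[(a)] If $k$ is an ascent of $\pi$, then $k$ and $\pi\act s_k$ determine $\pi$.
\item[(b)] If $p$ and $p+1$ are internal, then $e\act s_p\act s_{p+1}=e\act s_{p+1}\act s_p$.
\item[(c)] If $q$ is internal and $(q,h_1,\dots,h_m)\in\mR_\mu(\tau)$, then $\{v^{-1}(q),v^{-1}(q+1)\}$ is a cycle of $\tau$, where $v=s_{h_1}\cdots s_{h_m}$.
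Equivalently, two adjacent decreasing letters in a block of an inverse atom of $\tau$ form a cycle of $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The step is a join exactly when $\{k,k+1\}$ is a cycle of the result, and both joins and swaps can be undone.
(b) Both sides equal $t_{p,p+2}$.
(c) The first letter creates the cycle $\{q,q+1\}$, and a join or swap by $s_k$ carries every existing $2$--cycle $C$ to $s_kC$.
\end{proof}

\subsection{Schubert polynomials and transition equations}

We recall some facts from~\cite{Macdonald}.
Permutations act on polynomials by $wx_i=x_{w(i)}$.
The divided differences $\partial_kF=(F-s_kF)/(x_k-x_{k+1})$ satisfy $\partial_k^2=0$ and the Leibniz rule
\[
\partial_k(FG)=(\partial_kF)\,G+(s_kF)\,\partial_kG .
\]
The Schubert polynomials form a basis of $\ZZ[x_1,x_2,\dots]$, with $\fS_w$ homogeneous of degree $\ell(w)$.
For a word $\bfk=(k_1,\dots,k_d)$, set $\partial_\bfk=\partial_{k_1}\cdots\partial_{k_d}$.
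If $\ell(w)=d$, then $\partial_\bfk\fS_w$ is $1$ when $\bfk\in\mR(w)$ and $0$ otherwise.
Hence, for $\fS^\mu_\tau=\sum_{w\in\mA_\mu(\tau)}\fS_w$ and any word $\bfk$ of length $\ell_\mu(\tau)$,
\begin{equation}
\label{eq:indicator}
\partial_\bfk\fS^\mu_\tau=\begin{cases}1&\text{if }\bfk\in\mR_\mu(\tau),\\0&\text{otherwise.}\end{cases}
\end{equation}

Monk's rule says that for $v\in S_n$ and $f=f_1x_1+\dots+f_nx_n$, with $f_{n+1}=0$,
\begin{equation}
\label{eq:monk}
f\,\fS_v=\sum_{\substack{1\le a<b\le n+1\\ v\lessdot vt_{ab}}}(f_a-f_b)\,\fS_{vt_{ab}} .
\end{equation}

\section{Combinatorics of $\mu$--involutions}

\subsection{Atoms of $\mu$--involutions}

A \emph{move} replaces three consecutive letters $cab$ in a block by $bca$, or the reverse, where $a<b<c$.
Write $\sim$ for the equivalence relation on $S_n$ generated by moves.
A permutation is \emph{null} if some block contains three consecutive letters in the order $cba$.

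For $\pi\in\mI_\mu$, form the permutation $N(\pi)$ by listing the cycles of each block in increasing order of their minima, writing the larger letter of each $2$--cycle first.
Permutations of this form are \emph{normal}.
They are characterized by the property that, in each block, the maximal decreasing runs have length at most two and have increasing last letters; the runs are then the cycles.
This says that the letter just before a descent $ca$ in a block, if there is one, is smaller than $a$.
So a permutation is normal if and only if no block contains three consecutive letters in the order $bca$ or $cba$.

\begin{prop}
\label{p:classes}
For each $\pi\in\mI_\mu$, the set $\mA^{-1}_\mu(\pi)$ is the equivalence class of $N(\pi)$.
Every other equivalence class contains a null permutation.
\end{prop}

\begin{proof}
We first show that $e\act N(\pi)^{-1}=\pi$, by induction on the length of $u=N(\pi)$.
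If $u=e$, then $\pi=e$.
Otherwise, choose $k$ so that $k+1$ precedes $k$ in $u$.
It suffices to find $\rho\in\mI_\mu$ with $N(\rho)=s_ku$ and $\rho\act s_k=\pi$.
If $\{k,k+1\}$ is a cycle of $\pi$, split it into two fixed points to get $\rho$.
If not, obtain $\rho$ by swapping $k$ and $k+1$ in the cycles of $\pi$.
Both requirements are clear, except when $k$ and $k+1$ lie in different cycles of one block.
In that case $k+1$ is followed by a smaller letter in its block, so its cycle is $\{a,k+1\}$ with $a<k$.
The cycle of $k$ is listed later, so its letters exceed $a$.
The swap therefore preserves the order of the minima, giving $N(\rho)=s_ku$.
Also $y_\rho(k)=a<y_\rho(k+1)$ and $a\neq k$, so $\rho\act s_k=\pi$.

By~\eqref{eq:three} and Lemma~\ref{l:basic}(b), moves preserve both $\ell(u)$ and $e\act u^{-1}$.
Moreover, a null permutation is never an inverse atom, because $(p,p+1,p,\bfh)$ has the same effect on $e$ as $(p+1,p,p,\bfh)$, and hence as the shorter word $(p+1,p,\bfh)$.

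The lexicographically largest member of a class admits no move $bca\to cab$, so it is null or normal.
Now let $u$ be any inverse atom of $\pi$.
Its class consists of inverse atoms of $\pi$, so it contains some $N(\rho)$, and $\rho=e\act N(\rho)^{-1}=\pi$.
This proves the first claim.
The other classes have no normal member, which proves the second.
\end{proof}

\begin{thm}
\label{t:atoms}
If $\pi\in\mI_\mu$ has blocks $B_1,\dots,B_r$, then
\[
\mA^{-1}_\mu(\pi)=\{Q_1\cdots Q_r : Q_i\in\mA^{-1}(B_i)\text{ for all } i\}.
\]
\end{thm}

\begin{proof}
Moves act on each block separately and depend only on relative order.
The $i$th block of $N(\pi)$ standardizes to $N(\std(B_i))$.
Apply Proposition~\ref{p:classes} to $\mu$ and to each one-part composition $(\mu_i)$.
\end{proof}

\begin{exa}
For $\pi=6421|53$ we have $N(\pi)=6142|53$.
Two successive moves give the other inverse atoms, $4612|53$ and $4261|53$.
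\end{exa}

\subsection{From $\mu$ to $\nu$}

The expansion proved in~\cite[\S3.2]{CH} also follows at once.

\begin{cor}
Suppose $\nu$ refines $\mu$ and $\pi\in\mI_\mu$.
Then $\fS^\mu_\pi=\sum_\tau\fS^\nu_\tau$, summed over the $\tau\in\mI_\nu$ with $\mA_\nu(\tau)\subseteq\mA_\mu(\pi)$.
\end{cor}

\begin{proof}
Moves for $\nu$ are moves for $\mu$, and permutations that are null for $\nu$ are null for $\mu$.
So $\mA^{-1}_\mu(\pi)$ is a union of $\nu$--classes with no null member, and each of these is some $\mA^{-1}_\nu(\tau)$.
\end{proof}

\subsection{Transitions for $\mu$--involutions}

Fix $\tau\in\mI_\mu$.
A linear form $f=\sum_{i\in[n]}f_ix_i$ over $\ZZ$ is \emph{$\tau$--invariant} if $f_i=f_j$ for every cycle $\{i,j\}$ of $\tau$.
For such a form and $w\in S_n$, let $c_f(w)$ be the coefficient of $\fS_w$ in $f\,\fS^\mu_\tau$.

\begin{lem}
\label{l:key}
The function $c_f$ is constant on $\mA_\mu(\sigma)$ for each $\sigma\in\mI_\mu$, and vanishes on every $w\in S_n$ that is not an atom.
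\end{lem}

\begin{proof}
Write $\fS=\fS^\mu_\tau$ and $d=\ell_\mu(\tau)+1$.
Only permutations $w$ of length $d$ matter, and for these $c_f(w)=\partial_\bfk(f\fS)$ whenever $\bfk\in\mR(w)$.
Let $p$ and $p+1$ be internal, and set $D=\partial_p\partial_{p+1}-\partial_{p+1}\partial_p$.
We claim that
\begin{equation}
\label{eq:claim}
D\,\partial_\bfh(f\fS)=0\qquad\text{for every word $\bfh=(h_1,\dots,h_{d-2})$ with letters in $[n-1]$.}
\end{equation}
Given this, \eqref{eq:three} shows that $c_f(w)$ is unchanged by moves on $w^{-1}$.
Since $D\partial_p=\partial_p\partial_{p+1}\partial_p$, it also shows that $c_f(w)=0$ when $w^{-1}$ is null.
The lemma then follows from Proposition~\ref{p:classes}.

To prove~\eqref{eq:claim}, let $v=s_{h_1}\cdots s_{h_{d-2}}$ and consider the linear forms $g=vf$ and $L=\partial_\bfh\fS$.
As $f$ is linear, the Leibniz rule gives
\[
\partial_\bfh(f\fS)=gL+H,
\]
where $H$ is an integer combination of the polynomials $\partial_{\bfh'}\fS$, with $\bfh'$ obtained from $\bfh$ by deleting one letter.
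By Lemma~\ref{l:basic}(b), the words $(p,p+1,\bfh')$ and $(p+1,p,\bfh')$ either both lie in $\mR_\mu(\tau)$ or both lie outside it.
So $DH=0$ by~\eqref{eq:indicator}.

For any two linear forms $g$ and $L$, the Leibniz rule gives
\begin{align*}
\partial_p\partial_{p+1}(gL)&=(\partial_{p+1}g)(\partial_pL)+(\partial_pg+\partial_{p+1}g)(\partial_{p+1}L),\\
\partial_{p+1}\partial_p(gL)&=(\partial_pg)(\partial_{p+1}L)+(\partial_pg+\partial_{p+1}g)(\partial_pL),
\end{align*}
and therefore
\[
D(gL)=(\partial_{p+1}g)(\partial_{p+1}L)-(\partial_pg)(\partial_pL).
\]
Both products on the right vanish.
Indeed, suppose $q\in\{p,p+1\}$ and $\partial_qL\neq0$.
Then $(q,\bfh)\in\mR_\mu(\tau)$ by~\eqref{eq:indicator}, so $\{v^{-1}(q),v^{-1}(q+1)\}$ is a cycle of $\tau$ by Lemma~\ref{l:basic}(c).
Hence $\partial_qg=f_{v^{-1}(q)}-f_{v^{-1}(q+1)}=0$.
\end{proof}

\begin{lem}
\label{l:unique}
If $w\in\mA_\mu(\sigma)$, then at most one $v\in\mA_\mu(\tau)$ satisfies $v\lessdot w$.
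\end{lem}

\begin{proof}
Take $(k_1,\dots,k_d)\in\mR(w)$.
If there were two such $v$, then for some $l<m$, deleting $k_l$ and deleting $k_m$ would both give words in $\mR_\mu(\tau)$.
Cancel their common suffix $(k_{m+1},\dots,k_d)$ using Lemma~\ref{l:basic}(a).
We find that $(k_1,\dots,k_{m-1})$ and $(k_1,\dots,\widehat{k_l},\dots,k_m)$ take $e$ to the same $\rho$.
The second word ends in $k_m$, so $\rho\act s_{k_m}=\rho$.
Thus $k_m$ can be omitted from $(k_1,\dots,k_d)$ without changing its effect on $e$, although this word lies in $\mR_\mu(\sigma)$.
\end{proof}

\begin{defn}[{\cite[\S3.3]{CH}}]
\label{d:label}
For $\tau,\sigma\in\mI_\mu$, a pair $a<b$ is a \emph{label} of $(\tau,\sigma)$ if some $v\in\mA_\mu(\tau)$ satisfies $v\lessdot vt_{ab}\in\mA_\mu(\sigma)$.
In this case set $t^\mu_{ab}(\tau)=\sigma$.
If there is no such $\sigma$, set $t^\mu_{ab}(\tau)=\tau$.
\end{defn}

Until Proposition~\ref{p:operators} shows that $\sigma$ is unique, we work only with labels.

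\begin{cor}
\label{c:coefficient}
Let $f$ be $\tau$--invariant and $w\in\mA_\mu(\sigma)$.
Then $c_f(w)=f_a-f_b$ for every label $(a,b)$ of $(\tau,\sigma)$, and $c_f(w)=0$ if there is no label.
\end{cor}

\begin{proof}
The second claim is immediate from~\eqref{eq:monk}.
For the first, Lemma~\ref{l:key} lets us assume that $w=vt_{ab}$, with $v$ as in Definition~\ref{d:label}.
By Lemma~\ref{l:unique}, no other atom of $\tau$ contributes to $c_f(w)$ in~\eqref{eq:monk}.
\end{proof}

Recall $\mu'$ and $\tau'$ from the introduction.
In terms of labels, $\Phi(\tau;i,j)$ is the set of $\sigma\in\mI_{\mu'}$ such that $(\tau',\sigma)$ has a label $(a,b)$ with $a\in\{i,j\}$.
The set $\Psi(\tau;i,j)$ is defined in the same way with $b\in\{i,j\}$.

\begin{thm}
\label{t:transition}
For every cycle $\{i,j\}$ of $\tau\in\mI_\mu$,
\[
2^{-\delta(i,j)}(x_i+x_j)\,\fS^\mu_\tau=\sum_{\sigma\in\Phi(\tau;i,j)}\fS^{\mu'}_\sigma-\sum_{\sigma\in\Psi(\tau;i,j)}\fS^{\mu'}_\sigma .
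\]
\end{thm}

\begin{proof}
Let $C=\{i,j\}$.
The left side is $f\,\fS^\mu_\tau$ for the $\tau'$--invariant form $f=\sum_{k\in C}x_k$.
By~\eqref{eq:monk}, it is a combination of the $\fS_w$ with $w\in S_{n+1}$.
By Theorem~\ref{t:atoms}, $\fS^\mu_\tau=\fS^{\mu'}_{\tau'}$.
So Lemma~\ref{l:key} and Corollary~\ref{c:coefficient}, applied to $\tau'$, give
\[
f\,\fS^\mu_\tau=\sum_\sigma c_\sigma\,\fS^{\mu'}_\sigma ,
\]
summed over the $\sigma$ for which $(\tau',\sigma)$ has a label, where $c_\sigma=f_a-f_b$ for \emph{every} such label $(a,b)$.

If $c_\sigma=1$, then every label has $a\in C$ and $b\notin C$, so $\sigma\in\Phi\setminus\Psi$.
If $c_\sigma=-1$, then likewise $\sigma\in\Psi\setminus\Phi$.
If $c_\sigma=0$, then each label has both entries or neither entry in $C$, so $\sigma$ lies in both sets or in neither.
In all cases, $c_\sigma$ is the coefficient of $\fS^{\mu'}_\sigma$ on the right side.
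\end{proof}

This completes the proofs of Theorems~\ref{t:main-1} and~\ref{t:main-2}.

\begin{exa}
Let $\mu=(3)$ and $\tau=321$, so $\fS^\mu_\tau=x_1^2+x_1x_2$ and the inverse atoms of $\tau'$ are $312|4$ and $231|4$.
Both are covered by the null permutation $321|4$, whose coefficient $(f_1-f_2)+(f_2-f_3)$ vanishes for invariant $f$.
The other covers give the labels $(1,4)$, $(2,4)$ and $(3,4)$, for $234|1$, $314|2$ and $421|3$, respectively.
Thus
\[
x_2\,\fS^\mu_\tau=\fS^{\mu'}_{314|2},\qquad (x_1+x_3)\,\fS^\mu_\tau=\fS^{\mu'}_{234|1}+\fS^{\mu'}_{421|3}.
\]
\end{exa}

\subsection{The transposition operators}
\label{ss:transposition}

For completeness, we show that Definition~\ref{d:label} gives single-valued operators.
This is~\cite[Thm.~1.3]{HMP3} for involutions and is proved in~\cite[\S3.3]{CH} in general.

For $E\subseteq[n]$, let $u|_E$ be the result of erasing the letters outside $E$ from $u$, keeping the division into blocks.
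Moves, normality and Proposition~\ref{p:classes} apply to these shorter words by standardization.
If $E$ is a union of cycles of $\tau$, then $N(\tau)|_E$ is normal and
\begin{equation}
\label{eq:restrict}
u|_E\sim N(\tau)|_E\qquad\text{for all }u\in\mA^{-1}_\mu(\tau)
\end{equation}
(compare~\cite[Cor.~3.19]{HMP3}).
Indeed, in a move $cab\leftrightarrow bca$ between inverse atoms of $\tau$, the pair $\{a,c\}$ is a cycle by Lemma~\ref{l:basic}(c).
So the move either restricts to a move or leaves the restriction unchanged.
In particular, the larger letter of each $2$--cycle comes first in every inverse atom.

\begin{prop}
\label{p:operators}
Let $(a,b)$ be a label of $(\tau,\sigma)$, and let $E=\{a,b,y_\tau(a),y_\tau(b)\}$.
Outside $E$, the $\mu$--involutions $\sigma$ and $\tau$ have the same cycles in the same blocks.
The word $N(\sigma)|_E$ is the unique normal word equivalent to $N(\tau)|_E$ with $a$ and $b$ exchanged.
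In particular, $\tau$, $a$ and $b$ determine $\sigma$.
\end{prop}

\begin{proof}
Choose $u\in\mA^{-1}_\mu(\tau)$ with $u\lessdot t_{ab}u\in\mA^{-1}_\mu(\sigma)$.
Letters outside $E$ occupy the same blocks in these two words, hence in $\tau$ and $\sigma$.
Since $a$ precedes $b$ in $u$, they lie in different cycles of $\tau$, so $f_a\neq f_b$ for some $\tau$--invariant $f$.
By Corollary~\ref{c:coefficient} and~\eqref{eq:monk}, the word $z=N(\sigma)$ then covers some $u'=t_{a'b'}z\in\mA^{-1}_\mu(\tau)$, with $a'<b'$.
The same corollary gives $f_{a'}-f_{b'}=f_a-f_b$ for all $\tau$--invariant $f$, which forces $a',b'\in E$.

Let $C\neq\{a',b'\}$ be a $2$--cycle of $\sigma$.
It fills two adjacent positions in a block of $z$, in decreasing order.
No letter lies between $a'$ and $b'$ in both position and value, so these positions are still decreasing in $u'$.
By Lemma~\ref{l:basic}(c), $t_{a'b'}C$ is a cycle of $\tau$.
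Hence each $2$--cycle of $\sigma$ is either contained in $E$ or is a cycle of $\tau$ disjoint from $E$.

Conversely, let $\{c,d\}$ be a cycle of $\tau$ disjoint from $E$, with $c>d$.
Then $c$ precedes $d$ in a block of $u'$, hence of $z$.
As $z$ is normal, $c$ lies in a $2$--cycle of $\sigma$, which must be $\{c,d\}$ by the previous paragraph.
This proves the first claim.

By~\eqref{eq:restrict}, we now have $u|_E\sim N(\tau)|_E$ and $(t_{ab}u)|_E\sim N(\sigma)|_E$.
It remains to show that $N(\tau)|_E$ admits no move, since it then equals $u|_E$.
This word consists of two cycles, so we may assume they share a block.
Its standardization is then one of
\[
12,\quad 132,\quad 213,\quad 312,\quad 2143,\quad 3142,\quad 4132,
\]
and only $312$ and $4132$ admit a move.
But $N(\sigma)|_E$ has more inversions than $N(\tau)|_E$, so in these two cases it would standardize to $321$, $3421$, $4231$, $4312$ or $4321$.
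None of these is normal.
\end{proof}

\section{Future directions}

Lemma~\ref{l:key} uses only the defining relation for atoms and the Leibniz rule, and both have counterparts in $K$--theory.
The inverse Hecke atoms of an involution form a class under $cab\sim bca\sim cba$~\cite{HMP2}, and isobaric divided differences satisfy a product rule.
Explicit transition equations for involution Grothendieck polynomials are expected but have not been written down, as noted in~\cite{HW}.

\begin{question}
Does Lemma~\ref{l:key} have an analogue for the $\mu$--involution Grothendieck polynomials of~\cite[\S4]{CH}, and does it lead to transition equations for them?
\end{question}

\end{document}
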